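\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\bf R}}
\def\N{{\bf N}}
\def\Z{{\bf Z}}
\def\T{{\bf T}}
\def\E{{\bf E}}
\def\F{{\cal F}}
\def\G{{\cal G}}
\def\B{{\cal B}}
\def\U{{\cal U}}
\def\Fs{\F_{\rm st}}
\def\Fp{\F_{\rm per}}
\def\eps{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\title{Data Assimilation from the Path of a Single Buoy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider data assimilation for the incompressible Navier--Stokes
equations when the only thing observed is the position of one particle
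carried by the flow. For a generic smooth steady force, in two or three
dimensions and at every viscosity, any non-constant arc of one particle
path determines the entire velocity field. It does so even if the
viscosity and a real-analytic part of the force are unknown, which no
finite array of fixed sensors can do. In two dimensions, for an open dense
set of forces, positions sampled at a small interval $\delta$ with Gaussian
errors of variance $\sigma^2$ recover the flow with mean-square error of
order $\delta\sigma^2$. For time-periodic forces this holds from every
release point. For steady forces and a random release point it holds
outside an arbitrarily small expected fraction of the time.
\end{abstract}

\noindent{\bf Keywords:} Lagrangian data assimilation, Navier--Stokes
equations, observability.

\medskip
\noindent{\bf AMS subject classifications:} 35Q30, 35R30, 76D05, 93B07, 93E11.

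\section{Introduction}

Data assimilation estimates the present state of a system from a record of
partial, noisy measurements and the equations that the system obeys. For the
two-dimensional Navier--Stokes equations the rigorous theory descends from
the determining modes of Foias and Prodi~\cite{FP} and the determining nodes
of Foias and Temam~\cite{FT84}. A nudging algorithm built on these ideas was
analyzed by Azouani, Olson and Titi~\cite{AOT}. It was extended to discrete
observation times by Foias, Mondaini and Titi~\cite{FMT} and to Gaussian
measurement errors by Celik and Olson~\cite{CO}. In this theory the velocity
is measured on a network so fine that viscosity damps whatever falls between
the sensors. The best conditions of this kind, due to Jones and
Titi~\cite{JT}, ask for a number of sensors proportional to the Grashof
number. Celik and Olson point out that such proofs draw on dissipation
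rather than convection. They ask whether sensors that drift with the flow,
as buoys do, could outperform a uniform grid.

In this paper we show that, for generic forcing, one buoy is enough at any
Reynolds number, and that it need report nothing except its own position.
The reference solution $U$ satisfies
\begin{equation}\label{nse}
 \partial_tU+(U\cdot\nabla)U-\nu\Delta U+\nabla p=f,\qquad \nabla\cdot U=0
\end{equation}
on the torus $\T=(\R/2\pi\Z)^d$, and the buoy moves according to
$\dot X=U(t,X)$.

Our first main result, Theorem~\ref{path}, holds for $d=2$ and $d=3$. For a
generic smooth steady force, any arc of the path $X$, however short,
determines $U$ everywhere, provided only that the buoy is not at rest. The
solution need not lie on an attractor. The same arc determines the viscosity
and any real-analytic error in the force. Proposition~\ref{fixed} shows that
no finite array of fixed sensors has this property, so in this sense one
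buoy is better than every grid. Our second main result,
Theorem~\ref{filter}, turns uniqueness into a sequential method in two
dimensions. Its mean-square error is proportional to the variance of the
noise, without the logarithmic correction of~\cite{CO}.

The reason so little data can suffice is as follows. Let $w$ be the
difference of two solutions with a common path, so that $w$ vanishes along
that path. A generic force contains faint ripples at arbitrarily small
scales. A ripple imprints itself on both velocity fields in nearly the same
way, and it shakes the buoy as the buoy crosses it. Its imprint on $w$ is
proportional to $w$ and its derivatives, and is therefore very weak near the
path. The shaking would carry the buoy off the zero set of $w$ unless
$\nabla w$ also vanished there. Repeating the argument with the derivatives
of $w$ shows that $w$ vanishes to infinite order along the path, and a
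second category argument shows that it then vanishes identically.

The assimilation of drifter positions is an established practice; see
Kuznetsov, Ide and Jones~\cite{KIJ}. Cotter, Dashti, Robinson and
Stuart~\cite{CDRS} proved that its Bayesian formulation for the
Navier--Stokes equations is well posed, and Chen, Majda and Tong~\cite{CMT}
analyzed many noisy tracers in a linear random flow. Franz, Larios and
Victor~\cite{FLV} tested nudging with moving observers, including advected
ones, by computation. Biswas, Bradshaw and Jolly~\cite{BBJ} proved
convergence when a finely observed subdomain is moved rapidly along a
prescribed route. For fixed sensors, Friz and Robinson~\cite{FR} distinguish
points of the attractor by a number of nodes proportional to its dimension.
Kalantarov, Kostianko and Zelik~\cite{KKZ} showed, for abstract parabolic
equations with finitely many equilibria, that one generic nonlinear
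functional of the whole state is asymptotically determining. We know of no
earlier theorem in which the path of one particle determines a
Navier--Stokes flow.

Three ideas in the proofs have antecedents. That an oscillating path can
improve observability appears in the work of Castro and Zuazua~\cite{CZ} on
the heat equation, where the path is chosen by the observer. That roughness
forces successive coefficients in an identity to vanish is the principle
behind Norris's lemma~\cite{Norris} and the argument of Hairer and
Mattingly~\cite{HM} for stochastic forcing. The step from a detectability
inequality to a stable least-squares estimator is familiar in control
theory~\cite{SW,RRM}.

Section~\ref{prelim} fixes the notation, describes the method and states the
two main theorems. Section~\ref{unique} proves that a path determines the
flow, and Section~\ref{error} bounds the error in the presence of noise.
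Section~\ref{compare} compares buoys with fixed sensors and lists what
remains open. Standard parabolic estimates are proved in
Appendix~\ref{parabolic}.

\section{Preliminaries}\label{prelim}

We first fix the function spaces and collect the estimates we need.
Throughout, $d=2$ or $d=3$. For a vector field with Fourier coefficients
$v_\xi$ write
$$
 \|v\|_s^2=\sum_{\xi\in\Z^d}(1+|\xi|^2)^s|v_\xi|^2
 \qquad\hbox{and}\qquad \|v\|=\|v\|_1 .
$$
Let $V^s$ consist of the real divergence-free fields in $H^s$ with zero
mean. Unless stated otherwise, velocities and forces are real, divergence
free and of zero mean. Let $P$ be the Fourier multiplier with symbol
$\widehat P(\xi)=I-\xi\xi^T/|\xi|^2$ and $\widehat P(0)=0$. For arbitrary
vector fields put $B(u,v)=P(u\cdot\nabla v)$. Since $H^{s-1}$ is an algebra,
\begin{equation}\label{product}
 \|B(u,v)\|_{s-1}\le C_s\|u\|_{s-1}\|v\|_s\qquad\hbox{for integers } s\ge3 .
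\end{equation}
Equation \eqref{nse} becomes $\partial_tU-\nu\Delta U+B(U,U)=f$. Strong
solutions with a smooth force are smooth after the initial time, so nothing
is lost by considering smooth solutions on open intervals.

\begin{definition}
Let $\Fp$ be the Fr\'echet space of $C^\infty$ forces $f(t,x)$ with period
$1$ in time, and $\Fs$ the subspace of time-independent forces. The letter
$\F$ stands for either space, and we speak of the {\it periodic case\/} and
the {\it steady case}. A {\it path\/} of $U$ is a solution $X(t)\in\R^d$ of
$\dot X=U(t,X)$. In the steady case a path is {\it admissible\/} if it is
not constant. In the periodic case every path is admissible. An
{\it analytic field\/} on an open interval $I$ is a force that is real
analytic on $I\times\T$.
\end{definition}

Trigonometric polynomials are dense in $\F$. Recall that a {\it residual\/}
set is the complement of a countable union of nowhere dense sets, and that
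it is dense by Baire's theorem.

To compare solutions we use the system for $W=(u,w)$ given by
\begin{equation}\label{system}
\begin{aligned}
 \partial_tu-\nu\Delta u+B(u,u)&=F_1,\\
 \partial_tw-\nu\Delta w+B(u,w)+B(w,u)+\kappa B(w,w)&=F_2 .
\end{aligned}
\end{equation}
When $\kappa>0$ it says that $u$ and $u+\kappa w$ solve \eqref{nse} with
forces $F_1$ and $F_1+\kappa F_2$. When $\kappa=0$ the second equation is
the linearization about $u$. Write $F=(F_1,F_2)$.

\begin{lemma}\label{regular}
Let $1/R\le\nu\le R$ and $0\le\kappa\le R$, and let $W$ be a smooth solution
of \eqref{system} on a bounded open interval $J$. In this lemma the fields
need not be divergence free or of zero mean.
\begin{enumerate}
\item[(i)] For each $k$ there is a $k'$ such that, for compact
$J'\subset J$, the norm of $W$ in $C^k(J'\times\T)$ is bounded in terms of
$k$, $J$, $J'$, $R$, $\sup_J\|W\|_3$ and $\|F\|_{C^{k'}(J\times\T)}$.
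\item[(ii)] Let $s\ge3$. Let $W^*$ be smooth on a compact interval $J''$,
satisfy $\|W^*\|_s\le R'$, and solve \eqref{system} up to an error at most
$\varrho$ in $H^{s-1}$. If $\varrho$ is small, the solution $\overline W$
with the same initial value exists on $J''$ and
$\|\overline W-W^*\|_s\le C\varrho$. The threshold for $\varrho$ and the
constant $C$ depend only on $s$, $R$, $R'$ and the length of $J''$.
\item[(iii)] If $F$ is real analytic, then $W(t)$ is real analytic in $x$
for each $t\in J$.
\item[(iv)] If $F_2=0$ and $w$ vanishes at one time, then $w=0$ on $J$.
\end{enumerate}
\end{lemma}

In two dimensions we also use the classical dissipative estimates
\cite{CF,Rob}, in the following form.

\begin{theorem}\label{apriori}
Let $d=2$, $\nu>0$ and $f_0\in\F$. There are a neighborhood $\U_0$ of $f_0$
and constants $\rho$ and $L\ge1$ such that the following holds for
$f\in\U_0$. Every solution of \eqref{nse} eventually stays in
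$$\B=\{v\in V^3:\|v\|_3\le\rho\}.$$
Solutions that start in $\B$ at time $0$ remain in a fixed ball of $V^3$ for
$0\le t\le2$. Any two of them, $U$ and $U'$, with any paths $X$ and $X'$,
satisfy
\begin{align}
 \|U(t)-U'(t)\|&\le L\|U(\tau)-U'(\tau)\|\qquad\hbox{for }0\le\tau\le t\le2,
 \label{lip}\\
 \|\dot X-\dot X'\|_{L^2(0,1)}&\le
 L\big(\|X-X'\|_{L^2(0,1)}+\|U(0)-U'(0)\|\big).\label{lippath}
\end{align}
\end{theorem}

Here \eqref{lippath} follows from
$|\dot X-\dot X'|\le\|\nabla U\|_{L^\infty}|X-X'|+C\|U-U'\|_2$ and the usual
bound for $U-U'$ in $L^2(0,1;V^2)$.

Our point of departure is the following result of \cite{CO}.

\begin{theorem}[Celik and Olson]\label{celik}
Let $d=2$, let $f\in V^0$ be steady and let $U$ lie on the global attractor.
Suppose $J_hU+\eta_n$ is observed at the times $n\delta$. Here $J_h$ is
linear with $\|v-J_hv\|_0\le ch\|v\|$, and the $\eta_n$ are independent
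copies of a centered finite-dimensional Gaussian field of variance
$\sigma^2$. If $h$ and $\delta$ are small enough, then time-delay nudging,
with a suitable relaxation parameter and with outliers removed, yields an
approximation $u$ such that
$\limsup_{t\to\infty}\E\|U-u\|^2\le C\sigma^2\log(1/\sigma)$ for small
$\sigma$.
\end{theorem}

This requires about $h^{-2}$ velocity sensors, with $h\to0$ as $\nu\to0$. We
replace them all by the position of one particle. The first question is
whether that position carries enough information.

\begin{theorem}\label{path}
Let $d=2$ or $d=3$. There is a residual set $\G\subset\F$ such that the
following holds for every $f\in\G$. Let $I$ be an open interval. For $i=1,2$
let $\nu_i>0$, let $g_i$ be an analytic field on $I$, and let $U_i$ be a
smooth solution of \eqref{nse} on $I$ with viscosity $\nu_i$ and force
$f+g_i$. If $U_1$ and $U_2$ have an admissible path on $I$ in common, then
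$$\nu_1=\nu_2,\qquad g_1=g_2\qquad\hbox{and}\qquad U_1=U_2\qquad\hbox{on }I.$$
\end{theorem}

The set $\G$ does not depend on the viscosity and contains arbitrarily small
forces. Thus one fixed, arbitrarily weak perturbation makes every analytic
force observable from one buoy, at every Reynolds number.

Now let $d=2$ and let $\nu$ and $f$ be known. Assume that the reference
solution satisfies $U(t)\in\B$ for $t\ge0$. This is true on the global
attractor, and for any other solution after a transient. Let $1/\delta$ be
an integer and $t_n=n\delta$. The observations are
$$y_n=X(t_n)+\eta_n\in\R^2,$$
where the $\eta_n$ are independent centered Gaussian vectors with
$\E|\eta_n|^2=\sigma^2$. We call $[j,j+1]$ the $j$-th {\it window}. Let
$S(t)v$ be the solution with value $v$ at time $0$, and $Y(t;v,x)$ its path
starting from $x$. As the force has period $1$, these describe the evolution
from any integer time. We use a cycled form of variational
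assimilation~\cite{LT}.

\begin{definition}\label{method}
The {\it single-buoy method\/} with weight $\mu$ starts from $u_0=0$. Given
$u_j$, choose $(v_j,x_j)\in\B\times\R^2$ to minimize
\begin{equation}\label{cost}
 \|v-u_j\|^2+\mu\delta\sum_{j<t_n\le j+1}\big|Y(t_n-j;v,x)-y_n\big|^2
\end{equation}
and set $u_{j+1}=S(1)v_j$. The approximating solution is $u(t)=S(t-j)u_j$
for $t\in[j,j+1)$.
\end{definition}

The method is well defined. The ball $\B$ is compact in $V^1$, and by
\eqref{lippath} and Gronwall's inequality the cost is continuous in $(v,x)$
for that topology. The cost also tends to infinity with $|x|$. Hence
minimizers exist, and we fix any measurable selection. Note that $u(t)$ uses
only data up to time $t$ and that the release point need not be known.

\begin{theorem}\label{filter}
Let $d=2$, $\nu>0$ and $0<\gamma<1$. There is an open dense set of $f\in\F$
for each of which there exist $\mu$, $\delta_0$ and $C$ with the following
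property. For every $\delta\le\delta_0$, every $\sigma\ge0$ and every
reference solution, the single-buoy method satisfies
\begin{equation}\label{mainbound}
 \E\big[\|U(t)-u(t)\|^2\big]\le C\big(4^{-t}+\delta\sigma^2\big)
\end{equation}
in each of these situations.
\begin{enumerate}
\item[(a)] In the periodic case, \eqref{mainbound} holds for every release
point and all $t\ge0$.
\item[(b)] In the steady case, let the buoy be released once at a uniformly
distributed point independent of the noise. Then \eqref{mainbound} holds,
conditionally on that point, except on a set of windows that depends only on
$U$ and the release point. For every $n$ the expected number of exceptional
windows among the first $n$ is at most $\gamma n$.
\item[(c)] In the steady case, let the buoy be released anew at an
independent uniformly distributed point at the start of each window. Then
\eqref{mainbound} holds for all $t\ge0$.
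\end{enumerate}
\end{theorem}

Being open and dense, this set of forces contains a dense set of
trigonometric polynomials. The noise need not be small, and no outliers are
removed. When $\sigma=0$ the bound gives exponential synchronization.

\section{Uniqueness from a Path}\label{unique}

In this section we prove Theorem~\ref{path} together with its linearized
counterpart, which is needed for Theorem~\ref{filter}. We cover the
exceptional forces by countably many closed sets and show that none of them
has interior.

\begin{definition}
Let $J$ be a bounded open interval and $R\ge1$. An
{\it $R$-configuration for $f$ on $J$\/} consists of
\begin{itemize}
\item numbers $\nu\in[1/R,R]$ and $\kappa\in[0,R]$;
\item analytic fields $g,\tilde g$ on $J$ with
$|\partial^\beta g|+|\partial^\beta\tilde g|\le R^{1+|\beta|}\beta!$ for all
space-time multi-indices~$\beta$;
\item a smooth solution $(u,w)$ of \eqref{system} on $J$ with
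$F=(f+g,\tilde g)$ and $\|u\|_3+\|w\|_3\le R$;
\item a path $X$ of $u$ on $J$.
\end{itemize}
We say that $w$ {\it vanishes to order $m$ along $X$\/} if
$\partial_x^\beta w(t,X(t))=0$ for all $t\in J$ and $|\beta|\le m-1$.
\end{definition}

If $w$ vanishes to order $m$ along $X$, then all of its space-time
derivatives of order at most $m-1$ vanish there too. This is clear for
$w(t,x+X(t))$ at $x=0$, and the property is preserved by the smooth change
of variables.

Configurations are compact in the following sense. Suppose $f_j\to f$ in
$\F$ and each $f_j$ has an $R$-configuration on $J$. By
Lemma~\ref{regular}(i) and the Arzel\`a--Ascoli theorem, a subsequence
converges locally in $C^\infty$ to an $R$-configuration for $f$, after
shifting the paths by elements of $2\pi\Z^d$.

A {\it wave\/} is a triple $(q,a,\omega)$ in which $q,a\in\Z^d$ are nonzero,
$q\cdot a=0$ and $\omega\in2\pi\Z$, with $\omega=0$ in the steady case. Fix
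a wave, a force $f\in\F$, a configuration interval $J$, a number $R$ and a
nondegenerate compact interval $J'\subset J$. For integers $M$ and $\lambda$
put
\begin{equation}\label{ripple}
 \Phi(t,x)=q\cdot x+\omega t,\qquad \eps=\lambda^{-M},\qquad
 f_\lambda=f+\eps\lambda^2a\cos\lambda\Phi .
\end{equation}
Then $f_\lambda\in\F$. Any given neighborhood of $f$ contains a $C^k$ ball
for some $k$, so it contains $f_\lambda$ for all large $\lambda$ once
$M\ge k+3$.

We shall fix $M$ and let $\lambda\to\infty$. The constants in $O(\cdot)$ may
depend on everything that has been fixed, including $M$, but not on
$\lambda$ or on the configuration. A function depending on $\lambda$ is
{\it uniformly smooth\/} if, for every $k$, its norm in $C^k(J'\times\T)$ is
$O(1)$. The first lemma separates the ripple from the rest of a solution.

\begin{lemma}\label{split}
Let $m\ge1$ and let $M$ be large enough, depending on $m$. For all large
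$\lambda$ and every $R$-configuration for $f_\lambda$ on $J$ there are
uniformly smooth fields $\bar u$ and $\bar w$ such that, on $J'\times\T$,
\begin{align}
 u&=\bar u+\frac{\eps}{\nu|q|^2}\,a\cos\lambda\Phi+O(\eps/\lambda),
 \label{splitu}\\
 \partial_x^\beta(w-\bar w)&=O(1/\lambda)\qquad\hbox{for }|\beta|\le m .
 \label{splitw}
\end{align}
If $w$ vanishes to order $m$ along $X$, then also
\begin{equation}\label{splitpath}
 \partial_x^\alpha\bar w(t,X(t))=O(\eps\lambda^{-2})
 \qquad\hbox{for }|\alpha|=m-1\hbox{ and }t\in J'.
\end{equation}
\end{lemma}

\begin{proof}
Put $s=m+2$ and $\ell=s+3$, so that $H^s\subset C^m$. Choose a compact
interval $J''\subset J$ with $J'$ in its interior. The construction below
involves a finite number of derivatives of $u$ and $w$, and that number
depends only on $m$. If $M$ is large, then $f_\lambda$ is bounded in a
correspondingly high norm, and Lemma~\ref{regular}(i) shows that all these
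derivatives are $O(1)$ on $J''\times\T$. We also require $M\ge2s+2$.

We begin by expanding the projector. For every $r\ge1$ and $\xi\in\Z^d$,
$$
 \Big|\widehat P(\lambda q+\xi)-\sum_{|\beta|<r}
 \frac{\partial^\beta\widehat P(q)}{\beta!}\Big(\frac\xi\lambda\Big)^\beta\Big|
 \le C\Big(\frac{|\xi|}{\lambda}\Big)^r .
$$
For $|\xi|\le\lambda|q|/2$ this is Taylor's theorem and the homogeneity of
$\widehat P$. For larger $\xi$ it holds because $\widehat P$ is bounded.
Since $1+|\lambda q+\xi|\le C\lambda(1+|\xi|)$, it follows for any complex
vector field $b$ that
\begin{equation}\label{projector}
 \Big\|P(e^{i\lambda\Phi}b)-e^{i\lambda\Phi}\sum_{j<r}\lambda^{-j}P_jb\Big\|_s
 \le C\lambda^{s-r}\|b\|_{s+r},
\end{equation}
where $P_j$ is a constant-coefficient differential operator of order $j$ in
$x$.

Write $T(v,z)=B(v,z)+B(z,v)$ and
${\cal L}_vz=\partial_tz-\nu\Delta z+T(v,z)$. By \eqref{projector}, up to
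errors $O(\lambda^{s+1-\ell})=O(\lambda^{-2})$ in $H^s$,
\begin{align*}
 T(v,e^{i\lambda\Phi}b)&=e^{i\lambda\Phi}\sum_{j=1}^\ell\lambda^{2-j}T_j(v,b),\\
 {\cal L}_v(e^{i\lambda\Phi}b)&=e^{i\lambda\Phi}\Big(\lambda^2\nu|q|^2b
   +\sum_{j=1}^\ell\lambda^{2-j}{\cal L}_{v,j}b\Big).
\end{align*}
Here, with $P_{-1}=0$,
$$
 T_j(v,b)=P_{j-1}\big(i(q\cdot v)b\big)+P_{j-2}(v\cdot\nabla b+b\cdot\nabla v),
$$
and ${\cal L}_{v,j}=T_j(v,\cdot)$, except that $i(\omega-2\nu q\cdot\nabla)$
is added when $j=1$ and $\partial_t-\nu\Delta$ is added when $j=2$. Thus
$T_j$ is bilinear with $j-1$ derivatives in all, and ${\cal L}_{v,j}$ is a
differential operator in $(t,x)$ of order at most $j$.

The linearization of the left side of \eqref{system} at $W=(u,w)$ is
$$
 {\cal L}(z,y)=\big({\cal L}_uz,\ {\cal L}_{u+\kappa w}y+T(w,z)\big).
$$
Set $z_0=a/(\nu|q|^2)$ and $y_0=0$, and for $1\le j\le\ell$ define
\begin{align*}
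 \nu|q|^2z_j&=-\sum_{k=1}^j{\cal L}_{u,k}z_{j-k},\\
 \nu|q|^2y_j&=-\sum_{k=1}^j\big({\cal L}_{u+\kappa w,k}y_{j-k}
    +T_k(w,z_{j-k})\big).
\end{align*}
Let $Z=(z,y)=e^{i\lambda\Phi}\sum_{j=0}^\ell\lambda^{-j}(z_j,y_j)$. In
${\cal L}Z$ the coefficients of $\lambda^{2-j}$ cancel for $1\le j\le\ell$.
The remaining powers contribute $O(\lambda^{s+1-\ell})$ in $H^s$. Hence
$$
 {\cal L}Z=(\lambda^2ae^{i\lambda\Phi},0)+O(\lambda^{-2})\quad\hbox{in }H^s,
 \qquad\hbox{and}\qquad \|Z\|_s=O(\lambda^s).
$$
By induction and the Leibniz rule, $y_j$ is a sum of terms each of which has
as a factor a space-time derivative of $w$ of order at most $j-1$.

Now put $W^*=W-\eps\re Z$, which is $O(1)$ in $H^s$. The nonlinearity is
quadratic, so by \eqref{product} $W^*$ solves \eqref{system} with the
unperturbed right side $(f+g,\tilde g)$, up to an error in $H^{s-1}$ of size
$$O(\eps\lambda^{-2}+\eps^2\lambda^{2s})=O(\eps\lambda^{-2}).$$
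Lemma~\ref{regular}(ii) gives an exact solution
$\overline W=(\bar u,\bar w)$ on $J''$ with
\begin{equation}\label{decomp}
 W=\overline W+\eps\re Z+O(\eps\lambda^{-2})\qquad\hbox{in }H^s .
\end{equation}
The right side of the equations for $\overline W$ is bounded in every $C^k$
independently of $\lambda$. By Lemma~\ref{regular}(i), $\overline W$ is
therefore uniformly smooth. Both \eqref{splitu} and \eqref{splitw} follow
from \eqref{decomp}.

Finally, suppose $w$ vanishes to order $m$ along $X$ and let $|\alpha|=m-1$.
The derivative $\partial_x^\alpha y$ is a linear combination of the terms
$$
 e^{i\lambda\Phi}\lambda^{m-1-|\beta|-j}\partial_x^\beta y_j
 \qquad\hbox{with }\beta\le\alpha\hbox{ and }1\le j\le\ell .
$$
If $|\beta|+j\le m$, every term of $\partial_x^\beta y_j$ contains a
derivative of $w$ of order at most $m-1$, and so vanishes on the path. The
other terms are $O(\lambda^{-2})$. Since $\partial_x^\alpha w(t,X)=0$, we
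obtain \eqref{splitpath} from \eqref{decomp}.
\end{proof}

The next lemma says that a uniformly smooth function, evaluated along the
path, cannot cancel the ripple.

\begin{lemma}\label{oscillate}
Let $M\ge2$ and $c>0$. Let the vector field $\bar u$ and the scalar function
$\Psi$ be uniformly smooth. Suppose that on $J'$ the $C^1$ functions $X$ and
$G$ and the continuous function $b$ satisfy
$$
 \dot X=\bar u(t,X)+O(\eps),\qquad |q\cdot\dot X+\omega|\ge c,\qquad
 G=O(\eps\lambda^{-2}),\qquad c\le b\le1/c .
$$
Then the relation
\begin{equation}\label{impossible}
 \Psi(t,X)+\eps\,b(t)\cos\lambda\Phi(t,X)=\dot G+O(\eps/\lambda)
\end{equation}
cannot hold on $J'$ for arbitrarily large $\lambda$.
\end{lemma}

\begin{proof}
Let $\overline X$ be the path of $\bar u$ that agrees with $X$ at one time.
By Gronwall's inequality $X-\overline X$ is $O(\eps)$ in $C^1(J')$. All
derivatives of $\varphi(t)=\Phi(t,\overline X(t))$ of positive order are
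$O(1)$, and $|\dot\varphi|\ge c/2$ for large $\lambda$. Fix a nonzero smooth
$\chi\ge0$ supported in the interior of $J'$. Multiply \eqref{impossible} by
$\chi\cos\lambda\varphi$ and integrate.

One integration by parts shows that the right side is $O(\eps/\lambda)$. On
the left, $\Psi(t,\overline X)$ has bounded derivatives of every order.
After $M+1$ integrations by parts it contributes
$O(\lambda^{-M-1})=O(\eps/\lambda)$. The difference
$\Psi(t,X)-\Psi(t,\overline X)$ is $O(\eps)$ in $C^1$, so after one
integration by parts it also contributes $O(\eps/\lambda)$. Lastly,
$\cos\lambda\Phi(t,X)=\cos\lambda\varphi+O(\lambda\eps)$ and
$\lambda\eps\le1/\lambda$. Dividing by $\eps$ we obtain
$$
 \int\chi\,b\cos^2\lambda\varphi\,dt=O(1/\lambda).
$$
But the left side is at least $c\int\chi\cos^2\lambda\varphi\,dt$, which
tends to $\frac c2\int\chi\,dt>0$.
\end{proof}

We now define the exceptional sets. Each is indexed by an interval $J$ with
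rational endpoints and an integer $R$. The second and third kinds are also
indexed by a wave, and the second by $m\ge1$, a multi-index $\alpha$ with
$|\alpha|=m-1$ and a component $i$. Every condition is required for all
$t\in J$.
\begin{enumerate}
\item[(I)] The forces having an $R$-configuration on $J$ in which $w$
vanishes to every order along $X$ and $\|w(t)\|_0\ge1/R$.
\item[(II)] The forces having an $R$-configuration on $J$ in which $w$
vanishes to order $m$ along $X$,
$$
 a\cdot\nabla\partial_x^\alpha w_i(t,X)\ge1/R\qquad\hbox{and}\qquad
 |q\cdot\dot X+\omega|\ge1/R .
$$
\item[(III)] The forces having two $R$-configurations on $J$ with the same
path $X$, whose viscosities satisfy $\nu_1^{-1}-\nu_2^{-1}\ge1/R$, and with
$|q\cdot\dot X+\omega|\ge1/R$.
\end{enumerate}

\begin{lemma}\label{meager}
Each of these countably many sets is closed and nowhere dense in $\F$.
\end{lemma}

\begin{proof}
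They are closed by the compactness of configurations, so it remains to show
that they have no interior.

A set of kind (I) contains no trigonometric polynomial. Indeed, for such a
force $w(t)$ is analytic in $x$ by Lemma~\ref{regular}(iii), and a nonzero
analytic function on $\T$ has no zero of infinite order. Since trigonometric
polynomials are dense, the set has no interior.

Suppose $f$ is an interior point of a set of kind (II). Form $f_\lambda$ as
in \eqref{ripple} with the wave that indexes the set. Take $M$ so large that
Lemma~\ref{split} applies and $f_\lambda$ lies in the set for all large
$\lambda$. Apply that lemma to a configuration for $f_\lambda$ with the
properties in (II), and put
$$\Psi_0=\partial_x^\alpha\bar w_i\qquad\hbox{and}\qquad G(t)=\Psi_0(t,X(t)).$$
Then $G=O(\eps\lambda^{-2})$ by \eqref{splitpath}. Since $\dot X=u(t,X)$, the
chain rule and \eqref{splitu} give
$$
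 \dot G=(\partial_t\Psi_0+\bar u\cdot\nabla\Psi_0)(t,X)
 +\eps\,\frac{a\cdot\nabla\Psi_0(t,X)}{\nu|q|^2}\cos\lambda\Phi(t,X)
 +O(\eps/\lambda).
$$
The function $\partial_t\Psi_0+\bar u\cdot\nabla\Psi_0$ is uniformly smooth.
By \eqref{splitw} we have $a\cdot\nabla\Psi_0(t,X)\ge1/(2R)$ for large
$\lambda$, and this quantity is also $O(1)$. This contradicts
Lemma~\ref{oscillate}.

For a set of kind (III) proceed in the same way, applying \eqref{splitu} to
both configurations. Since $u_1(t,X)=\dot X=u_2(t,X)$, we get
$$
 a\cdot(\bar u_1-\bar u_2)(t,X)
 +\eps\,\frac{|a|^2}{|q|^2}\Big(\frac1{\nu_1}-\frac1{\nu_2}\Big)
 \cos\lambda\Phi(t,X)=O(\eps/\lambda).
$$
This contradicts Lemma~\ref{oscillate} with $G=0$.
\end{proof}

Let $\G$ be the complement of the union of all the exceptional sets. It is
residual by Lemma~\ref{meager}.

\begin{proposition}\label{vanish}
Let $f\in\G$, $\nu>0$ and $\kappa\ge0$, and let $g,\tilde g$ be analytic
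fields on an open interval $I$. Let $(u,w)$ be a smooth solution of
\eqref{system} on $I$ with $F=(f+g,\tilde g)$. If $w(t,X(t))=0$ on $I$ for
an admissible path $X$ of $u$, then $\tilde g=0$ and $w=0$.
\end{proposition}

\begin{proof}
Let $I_0=I$ in the periodic case and $I_0=\{t\in I:\dot X(t)\ne0\}$ in the
steady case. This set is open and nonempty. We claim that $w(t)=0$ for
$t\in I_0$. Otherwise there is a bounded open interval $I'$, with closure in
$I_0$, on which $\|w(t)\|_0$ is bounded away from zero. On every open
subinterval of $I'$ our data form an $R$-configuration for all large $R$. If
$w$ vanished to every order along $X$ on $I'$, then $f$ would lie in a set
of kind (I).

Hence there is a largest $m\ge1$ such that $w$ vanishes to order $m$ along
$X$ on $I'$. For some $t_*\in I'$, some $|\alpha|=m-1$ and some $i$, the
vector
$$\zeta=\nabla\partial_x^\alpha w_i(t_*,X(t_*))$$
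is nonzero. Choose $q\in\Z^d$ not parallel to $\zeta$. In the steady case we
also require $q\cdot\dot X(t_*)\ne0$, which is possible because $\Z^d$ is
not contained in two proper subspaces. In the periodic case choose
$\omega\in\{0,2\pi\}$ with $q\cdot\dot X(t_*)+\omega\ne0$. Integer vectors
span $q^\perp$, so there is an $a\in\Z^d$ with $a\cdot q=0$ and
$a\cdot\zeta>0$. By continuity the inequalities in (II) hold on a small
rational interval about $t_*$ for large $R$. Thus $f$ lies in a set of kind
(II), which is a contradiction.

So $w=0$ on $I_0$, and the second equation of \eqref{system} gives
$\tilde g=0$ there. By analyticity $\tilde g=0$ on $I$. Now
Lemma~\ref{regular}(iv) gives $w=0$ on $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{path}]
Let $X$ be the common path. As above, there is a wave for which
$q\cdot\dot X+\omega\ne0$ at some time. Each $U_i$, together with $w=0$,
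$\tilde g=0$ and $\kappa=0$, is a configuration near that time. If
$\nu_1\ne\nu_2$, then $f$ would lie in a set of kind (III). Hence
$\nu_1=\nu_2$. Now apply Proposition~\ref{vanish} with $u=U_1$,
$w=U_2-U_1$, $\kappa=1$, $g=g_1$ and $\tilde g=g_2-g_1$.
\end{proof}

\section{Bounds on the Mean-Square Error}\label{error}

In this section $d=2$ and $\nu$ is fixed. We first convert
Proposition~\ref{vanish} into an inequality that survives small changes of
the force. We then bound the chance that the buoy stalls, and finally
estimate the error of the method.

In the periodic case let $\G_0=\G$. In the steady case let $\G_0$ consist of
those forces
$$f_0=f+\tau(0,\cos x_1)\qquad\hbox{with }f\in\G\hbox{ and }\tau\in\R$$
for which $\curl f_0\ne0$ almost everywhere. For fixed $f$ and distinct
values of $\tau$, the zero sets of $\curl f-\tau\sin x_1$ meet in a null
set. So all but countably many of them are null, and $\G_0$ is dense. Since
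$(0,\cos x_1)$ is analytic, Proposition~\ref{vanish} applies to every force
in $\G_0$.

Fix $f_0\in\G_0$ and take $\U_0$, $\B$ and $L$ from Theorem~\ref{apriori}.

\begin{proposition}\label{detect}
Let $\theta>0$. Let $r>0$ in the steady case and $r=0$ in the periodic case.
There are $K\ge1$ and a neighborhood of $f_0$ such that, for every force in
that neighborhood,
\begin{equation}\label{detectineq}
 \|U(1)-U'(1)\|\le\theta\|U(0)-U'(0)\|+K\|X-X'\|_{L^2(0,1)}
\end{equation}
whenever $U,U'$ are solutions starting in $\B$ and $X,X'$ are paths of
$U,U'$ with $\diam X([0,1])\ge r$.
\end{proposition}

\begin{proof}
If not, there are forces $f_j\to f_0$ in $\U_0$, solutions $U_j,U_j'$ and
paths $X_j,X_j'$ that violate \eqref{detectineq} with $K=j$. Then
$\kappa_j=\|U_j'(0)-U_j(0)\|$ is positive and at most $2\rho$. Put
$$w_j=(U_j'-U_j)/\kappa_j\qquad\hbox{and}\qquad D_j=(X_j'-X_j)/\kappa_j .$$
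By \eqref{lip} we have $\|w_j\|\le L$ on $[0,2]$. The failure of
\eqref{detectineq} therefore gives
$$\|w_j(1)\|>\theta\qquad\hbox{and}\qquad\|D_j\|_{L^2(0,1)}\le L/j .$$

By Lemma~\ref{regular}(i), $U_j$ and $U_j'$ are bounded in every $C^k$ on
compact subsets of $(0,2)\times\T$. The same is then true of $w_j$, because
it solves the linear equation
\begin{equation}\label{linear}
 \partial_tw_j-\nu\Delta w_j+B(U_j,w_j)+B(w_j,U_j')=0;
\end{equation}
see Appendix~\ref{parabolic}. Along a subsequence $\kappa_j\to\kappa$ and
$(U_j,w_j)\to(U,w)$ locally in $C^\infty$. The limit solves \eqref{system}
on $(0,2)$ with $F=(f_0,0)$, and $\|w(1)\|\ge\theta$.

The paths are uniformly Lipschitz. After shifting each pair by an element of
$2\pi\Z^2$, we may assume that $X_j$ and $X_j'$ converge uniformly on
$[0,1]$. Their limits agree, since $\kappa_jD_j\to0$ in $L^2$. The common
limit $X$ is a path of $U$ on $(0,1)$ of diameter at least $r$, so it is
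admissible. Now
$$
 \dot D_j=\frac{U_j(t,X_j')-U_j(t,X_j)}{\kappa_j}+w_j(t,X_j').
$$
The quotient is bounded by $C|D_j|$ and tends to zero in $L^2$, while
$\dot D_j\to0$ in the sense of distributions. Hence $w(t,X(t))=0$ on
$(0,1)$. Proposition~\ref{vanish} gives $w=0$ on $(0,1)$, and by continuity
$w(1)=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{stall}
In the steady case let $p>0$. There are $r>0$ and a neighborhood of $f_0$
such that, for every force in that neighborhood and every $v\in\B$, the set
$$\{x\in\T:\diam Y([0,1];v,x)<r\}$$
has normalized area at most $p$.
\end{lemma}

\begin{proof}
Otherwise there are $f_j\to f_0$, $v_j\in\B$ and $r_j\to0$ for which these
sets $E_j$ have normalized area greater than $p$. The set $E$ of points that
lie in infinitely many $E_j$ has normalized area at least $p$. We may
suppose, having first passed to a subsequence, that the solutions converge
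locally in $C^\infty$ on $(0,2)\times\T$ to a solution $U$ with force $f_0$.

For $x\in E$ a subsequence of the paths converges to the constant $x$. Hence
$U(t,x)=0$ for $0<t<1$, and so $\partial_tU(t,x)=0$ as well. The gradient of
a smooth function vanishes almost everywhere on its zero set. Thus at
$t=1/2$ all spatial derivatives of $U$ and $\partial_tU$ vanish almost
everywhere on $E$. Taking the curl of \eqref{nse} gives $\curl f_0=0$ almost
everywhere on $E$, contrary to the definition of $\G_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{filter}]
Since $\G_0$ is dense, it is enough to prove the assertions for all $f$ in a
neighborhood of $f_0$. Put
$$
 \beta=\frac{\log2}{\log(12L)}\qquad\hbox{and}\qquad
 p=\min\Big\{\beta\gamma,\ \frac1{144L^2}\Big\}.
$$
Take $r$ from Lemma~\ref{stall} in the steady case and $r=0$ in the periodic
case. Take $K$ from Proposition~\ref{detect} with $\theta=1/36$. Let $f$ lie
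in $\U_0$ and in the neighborhoods given by those two results, and set
$$\mu=(72K)^2\qquad\hbox{and}\qquad\delta_0=1/(72KL).$$
Let $I_j=1$ if the buoy's path over the $j$-th window has diameter less than
$r$, and $I_j=0$ otherwise. Write $e_j=\|U(j)-u_j\|$. Then $e_0\le\rho$, and
by \eqref{lip} we have $\|U(t)-u(t)\|\le Le_j$ for $t\in[j,j+1)$. It
therefore suffices to bound $e_j$.

Fix $j$ and shift the window to $[0,1]$, renumbering its observations
$1,\ldots,N$, where $N=1/\delta$. Put
$$
 \varrho=\|v_j-U(j)\|,\qquad D=Y(\cdot\,;v_j,x_j)-X,\qquad
 |D|_\delta^2=\delta\sum_{n=1}^N|D(t_n)|^2 .
$$
Comparison with a step function gives
$\|D\|_{L^2}\le|D|_\delta+\delta\|\dot D\|_{L^2}$. By \eqref{lippath} and
$\delta L\le1/2$, it follows that
\begin{equation}\label{discrete}
 \|D\|_{L^2}\le2|D|_\delta+2\delta L\varrho .
\end{equation}

The noise enters only through
$$
 \zeta_j=\max_{n\le N}\Big|\delta\sum_{i=1}^n\eta_i\Big|,
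 \qquad\hbox{for which}\qquad \E\big[\zeta_j^2\big]\le4\delta\sigma^2
$$
by Doob's inequality. Indeed, summation by parts followed by
\eqref{lippath} and \eqref{discrete} yields the pathwise bound
$$
 \Big|\delta\sum_{n=1}^N\eta_n\cdot D(t_n)\Big|
 \le\zeta_j\Big(|D(1)|+\int_0^1|\dot D|\,dt\Big)
 \le c\,\zeta_j\big(|D|_\delta+\varrho\big),
$$
where $c$ depends only on $L$.

The true state and the true position of the buoy are competitors in
\eqref{cost}. Comparing the two costs and cancelling the terms $|\eta_n|^2$
gives
$$
 \|v_j-u_j\|^2+\mu|D|_\delta^2
 \le e_j^2+2\mu c\,\zeta_j\big(|D|_\delta+\varrho\big).
$$
Since $\varrho^2\le2\|v_j-u_j\|^2+2e_j^2$ and $\mu\ge1$, Young's inequality
leads to
$$\varrho^2+\mu|D|_\delta^2\le8e_j^2+24\mu^2c^2\zeta_j^2 .$$
Thus both $\varrho$ and $\mu^{1/2}|D|_\delta$ are at most
$3e_j+5\mu c\zeta_j$.

In every window $e_{j+1}\le L\varrho$ by \eqref{lip}. If $I_j=0$, then
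\eqref{detectineq} and \eqref{discrete} give the better bound
$$
 e_{j+1}\le\big(\theta+2K\mu^{-1/2}+2KL\delta\big)(3e_j+5\mu c\zeta_j)
 \le\tfrac1{12}(3e_j+5\mu c\zeta_j).
$$
Consequently, with $C_1=5L\mu c$,
\begin{equation}\label{recursion}
 e_{j+1}\le\Lambda_je_j+C_1\zeta_j,\qquad\hbox{where}\qquad
 \Lambda_j=\tfrac14(12L)^{I_j}.
\end{equation}

Call $j$ {\it exceptional\/} if $\sum_{i=k}^{j-1}I_i>\beta(j-k)$ for some
$0\le k<j$. This depends on the path of the buoy but not on the noise. If
$j$ is not exceptional, then $\Lambda_k\cdots\Lambda_{j-1}\le2^{-(j-k)}$ for
every $k<j$, and \eqref{recursion} gives
$$e_j\le2^{-j}\rho+C_1\sum_{k=0}^{j-1}2^{-(j-1-k)}\zeta_k .$$
Taking the expectation over the noise and using Minkowski's inequality,
\begin{equation}\label{goodbound}
 \big(\E\big[e_j^2\big]\big)^{1/2}\le2^{-j}\rho+4C_1\delta^{1/2}\sigma .
\end{equation}
In the periodic case $r=0$, so no window is exceptional. This proves (a).

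For (b) it remains to count the exceptional $j\le n$. Take the largest one
and a corresponding $k$. The number of integers in $(k,j]$ is less than
$\beta^{-1}\sum_{i=k}^{j-1}I_i$. Repeat with the largest exceptional integer
not exceeding $k$, and so on. The ranges of summation are disjoint, so there
are at most $\beta^{-1}\sum_{i<n}I_i$ exceptional $j\le n$. The flow
preserves area, and hence $X(i)$ is uniformly distributed on $\T$ for every
$i$. Lemma~\ref{stall} now gives $\E[I_i]\le p\le\beta\gamma$. Together with
\eqref{goodbound} this proves (b).

In (c), $I_j$ is independent of $e_j$ and $\E[I_j]\le p$. Squaring
\eqref{recursion} we obtain
$$
 \E\big[e_{j+1}^2\big]
 \le2\big(\tfrac1{16}+9L^2p\big)\E\big[e_j^2\big]+8C_1^2\delta\sigma^2
 \le\tfrac14\E\big[e_j^2\big]+8C_1^2\delta\sigma^2 .
$$
Iterating this inequality finishes the proof.
\end{proof}

\section{Comparison with Fixed Sensors}\label{compare}

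We now return to the question of \cite{CO} and show that the conclusion of
Theorem~\ref{path} is out of reach for any finite set of stationary
instruments. The map ${\cal O}$ below may consist of nodal values, local
averages or Fourier modes.

\begin{proposition}\label{fixed}
Let $f\in\Fs$ and $\nu>0$, and let ${\cal O}\colon V^3\to\R^n$ be
continuous. There are time-independent trigonometric polynomials $g_1,g_2$
and distinct smooth steady solutions $U_1,U_2$ of \eqref{nse}, with forces
$f+g_1$ and $f+g_2$, such that ${\cal O}(U_1)={\cal O}(U_2)$.
\end{proposition}

\begin{proof}
Let $\Pi$ project onto the modes $|\xi|\le k$. The operator
$(-\Delta)^{-1}(I-\Pi)$ has norm $O(1/k)$ from $V^2$ to $V^3$. By
\eqref{product}, for large $k$ and every $v$ in the unit ball of $\Pi V^3$,
the map
$$z\mapsto(-\nu\Delta)^{-1}(I-\Pi)\big(f-B(v+z,v+z)\big)$$
is a uniform contraction of the unit ball of $(I-\Pi)V^3$. Its fixed point
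$z(v)$ depends continuously on $v$. The field $U(v)=v+z(v)$ is a steady
solution for a force that differs from $f$ by an element of $\Pi V^3$, and
it is smooth by elliptic regularity. Take $k$ so large that
$\dim\Pi V^3>n$. The Borsuk--Ulam theorem gives a unit vector $v$ with
${\cal O}(U(v))={\cal O}(U(-v))$. These two solutions are distinct because
$\Pi U(\pm v)=\pm v$.
\end{proof}

The fixed sensors give identical readings for these two flows at all times.
If $f\in\G$, any one moving buoy tells them apart in an arbitrarily short
time.

Some condition on the force is necessary in Theorem~\ref{path}. For the
Kolmogorov force $f=(\nu\cos x_2,0)$, the two solutions
$$(\cos x_2,0)\qquad\hbox{and}\qquad(\cos x_2+e^{-\nu t}\sin x_2,0)$$
share the path $X(t)=(t,0)$.

We conclude with what has not been proved. The constants $\mu$, $\delta_0$
and $C$ in Theorem~\ref{filter} come from compactness, and we have no
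estimate of their dependence on the Reynolds number. The theorem removes
that dependence from the number of instruments, but not from the sampling
rate or the amplification of noise. Unlike Theorem~\ref{celik}, it applies
to an open dense set of forces rather than to all of them. The method also
calls for a global minimizer of \eqref{cost}, and we have not tested it
numerically. It would be valuable to know whether a feedback law as cheap as
nudging can be driven by one buoy. Finally, we do not know whether the
exceptional windows in Theorem~\ref{filter}(b) can be removed. They arise
only because, under steady forcing, a buoy may linger near a stagnation
point, where it crosses no ripples.

\appendix

\section{Parabolic Estimates}\label{parabolic}

For completeness we prove Lemma~\ref{regular}. Write \eqref{system} as
$\partial_tW-\nu\Delta W+Q(W,W)=F$, where the bilinear map $Q$ satisfies
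\eqref{product} with a constant depending on $R$. Any smooth solution of
$\partial_tZ-\nu\Delta Z=H$ obeys
\begin{equation}\label{energy}
 \frac d{dt}\|Z\|_s^2+\nu\|Z\|_{s+1}^2\le C\big(\|Z\|_s^2+\|H\|_{s-1}^2\big).
\end{equation}
Neither \eqref{product} nor \eqref{energy} uses incompressibility. Applied
to Galerkin approximations, they give local existence and uniqueness in
$H^s$ for $s\ge3$, and continuation for as long as that norm stays bounded.

\begin{proof}[Proof of Lemma~\ref{regular}]
(i) For $s\ge3$, \eqref{product} and \eqref{energy} give
$$
 \frac d{dt}\|W\|_s^2+\nu\|W\|_{s+1}^2
 \le C\big(1+\|W\|_{s-1}^2\big)\|W\|_s^2+C\|F\|_{s-1}^2 .
$$
With $s=3$ this bounds $W$ in $L^2(J;H^4)$. Suppose $W$ is bounded in
$L^\infty H^{s-1}\cap L^2H^s$ on some interval. Start from a time near its
left endpoint at which $\|W\|_s$ is controlled by the $L^2H^s$ bound.
Gronwall's inequality then bounds $W$ in $L^\infty H^s\cap L^2H^{s+1}$ on a
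slightly shorter interval. Finitely many such steps bound any given number
of spatial derivatives, using finitely many derivatives of $F$. Time
derivatives are obtained from the equation.

The same induction, started at $s=1$, applies to \eqref{linear}. There the
lower-order terms are bounded in $H^{s-1}$ by $C_s\|w_j\|_s$, because the
coefficients are bounded in every $C^k$.

(ii) The difference $Z=\overline W-W^*$ vanishes initially and satisfies
$$
 \frac d{dt}\|Z\|_s^2\le C\big(1+R'^2+\|Z\|_s^2\big)\|Z\|_s^2+C\varrho^2 .
$$
As long as $\|Z\|_s\le1$, Gronwall's inequality gives $\|Z\|_s\le C\varrho$.
For small $\varrho$ this bound is less than $1$, so it persists throughout
$J''$.

(iii) This is the argument of Foias and Temam~\cite{FT89}. Let
$\Gamma=(-\Delta)^{1/2}$. Since
$e^{\tau|\xi+\xi'|}\le e^{\tau|\xi|}e^{\tau|\xi'|}$, estimate
\eqref{product} holds for the norms $\|e^{\tau\Gamma}\cdot\|_s$ uniformly in
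$\tau\ge0$. Analyticity bounds $\|e^{\tau\Gamma}F\|_2$ for small $\tau$,
locally uniformly in time. For the Galerkin approximations started at $t_0$,
the function $Z=e^{(t-t_0)\Gamma}W$ therefore satisfies
$\frac d{dt}\|Z\|_3^2\le C(1+\|Z\|_3^2)^2$. Hence $Z$ stays bounded in $H^3$
for a time that is locally uniform in $t_0$. Given $t\in J$, taking $t_0$
slightly less than $t$ shows that the Fourier coefficients of $W(t)$ decay
exponentially.

(iv) On each compact subinterval of $J$ we have
$\|\partial_tw-\nu\Delta w\|_0\le C\|w\|_1$. Forward uniqueness follows from
the $L^2$ energy estimate. By the backward uniqueness theorem of Bardos and
Tartar~\cite{BT}, a smooth function that satisfies this inequality and
vanishes at the right endpoint vanishes on the whole subinterval.
\end{proof}

\end{document}
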